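\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ms}[1]{\mathscr{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Positivity and Sums of Squares on Surface Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the group algebra of a closed orientable surface of genus at least two contains an element that is positive in every unitary representation but is not a sum of hermitian squares. This settles a problem of Netzer and Thom, and it contrasts with the theorems of McCullough for free groups and of Scheiderer for the torus. Positivity comes from the Eichler--Shimura theorem. The obstruction to factorization comes from completing a block matrix one degree at a time, a method that resembles Good's proof of weighted commutant lifting.
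\end{abstract}

\maketitle

\section{Introduction}

Our subject is the factorization of positive elements in group algebras. It begins with the theorem of Fej\'er and Riesz that a Laurent polynomial is nonnegative on the unit circle if and only if it is the squared modulus of a polynomial. Both conditions make sense for a discrete group $G$. An element $f\in\C[G]$ is \emph{positive} if
\begin{equation}\label{e1}
\pi(f)\geq 0\quad\text{for every unitary representation $\pi$ of $G$},
\end{equation}
and it is a \emph{sum of squares} if
\begin{equation}\label{e2}
f=h_1^*h_1+\cdots+h_n^*h_n\quad\text{for some } h_1,\ldots,h_n\in\C[G].
\end{equation}
Condition \eqref{e2} implies condition \eqref{e1}, and \eqref{e1} implies that $f+\epsilon$ is a sum of squares for every $\epsilon>0$; see \cite{NT}. The two conditions are therefore equivalent exactly when the cone of sums of squares is closed in the finest locally convex topology.

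The cone is closed for free groups, by work of McCullough \cite{McC} and of Bakonyi and Timotin \cite{BT}; for recent refinements see \cite{KLM}. Scheiderer proved that it is closed for $\mathbb{Z}^2$ but not for $\mathbb{Z}^3$ \cite{Sch00,Sch06}. Further examples where it is not closed, among direct products of virtually free groups, are due to Mehta, Slofstra, and Zhao \cite{MSZ}. Netzer and Thom \cite{NT} proved closedness for all virtually free groups and, in view of Scheiderer's theorem on the torus, raised the same problem for the surface groups
\begin{equation*}
\Gamma_g=\langle a_1,b_1,\ldots,a_g,b_g \mid [a_1,b_1]\cdots[a_g,b_g]\rangle .
\end{equation*}
Our main theorem gives a negative answer for every $g\geq2$. More generally, \emph{if a group contains $\Gamma_g$ for some $g\geq 2$, then its group algebra has an element that satisfies \eqref{e1} but not \eqref{e2}.}

Here is an outline of the construction. We build a family $\rho_\zeta$ of two-dimensional representations that depends rationally on $\zeta$. For $|\zeta|=1$ it is Fuchsian up to a character, and at $0$ and $\infty$ it is trivial. The Fuchsian members yield a positive element $f$ that annihilates a fixed vector $\eta$ throughout the contragredient family. We prove that in any factorization \eqref{e2} each $h_i$ must also annihilate $\eta$. This would make $f$ vanish to second order along the family, and a residue calculation shows that it does not.

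The difficulty is that the family is not unitary, so $f\eta=0$ does not visibly imply $h_i\eta=0$. Here our argument resembles that of Good \cite{Good}, who, building on work of Arias \cite{Arias}, proves a weighted commutant lifting theorem one degree at a time. At each degree a row and a column of a block matrix are forced, and a quadratic identity for the weights allows Parrott's lemma \cite{Par} to supply the missing corner. We run a similar induction on the Taylor expansion of our family at $\infty$. Our corner must respect the defining relation of the group in place of a norm bound, so a linear solvability criterion takes the place of Parrott's lemma. It is again a quadratic identity for the weights that verifies the criterion at every degree.

Section \ref{prelim} fixes notation and proves an inequality for Fuchsian representations. In Section \ref{family} we construct the family $\rho_\zeta$. Section \ref{lifting} contains the completion theorem, Theorem \ref{corner}, and in Section \ref{positive} we produce a positive matrix over the group algebra. The main result is Theorem \ref{main} in Section \ref{sos}.

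\section{Preliminaries}\label{prelim}

\subsection{Group Algebras and Rational Functions}

Throughout, $G=\Gamma_g$ with $g\geq6$, and $S=\{a_1,b_1,\ldots,a_g,b_g\}$. The relator $w=\prod_j a_jb_ja_j^{-1}b_j^{-1}$ has letters $s_1,\ldots,s_{4g}$, and $w_k=s_1\cdots s_k$. Inner products are linear in the second variable. The letters $c$ and $C$ in estimates denote positive constants that may change from line to line.

A finite sum $\sum m_\gamma\otimes\gamma$ with coefficients in $\ms{B}(K,K')$ has adjoint $\sum m_\gamma^*\otimes\gamma^{-1}$, and it maps $K\otimes U$ to $K'\otimes U$ for every $G$-module $U$. Identities between such sums may be checked in unitary representations, since the regular representation is faithful.

For a rational matrix function $r$ we put $r^*(\zeta)=r(1/\bar\zeta)^*$. Given nonzero rational functions at finitely many points of $\D$, there is a rational function, unimodular on $\T$, that agrees with them there to any prescribed order. Indeed, take $p/p^*$, where $p$ has the desired expansions at these points and agrees with $1$ to high order at their reflections.

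We write $L^2$ and $H^2$ for the usual spaces on $\T$, $H^2_-=L^2\ominus H^2$, and $P$ for the projection onto $H^2$, with the same symbols for vector-valued functions. For $|\mu|>1$ let $k_\mu=(1-\zeta/\mu)^{-1}$. If $r$ is rational with no poles in $1\leq|\zeta|\leq\infty$, then
\begin{equation}\label{kernel}
P(rk_\mu)=r(\mu)k_\mu\quad\text{and}\quad\int_\T rk_\mu=r(\mu).
\end{equation}

\subsection{Cochains and Area}

Let $\tau$ be a representation of $G$ on a vector space $U$. Each $B\in U^S$ extends uniquely to the free group on $S$ by the rule $B(\gamma\gamma')=B(\gamma)+\tau(\gamma)B(\gamma')$. Define
\begin{equation*}
d_0x=(\tau(s)x-x)_{s\in S}\quad\text{and}\quad d_1B=B(w).
\end{equation*}
Then $d_1d_0=0$, and $\ker d_1$ is the space of cocycles on $G$. By Poincar\'e duality \cite[Chapter VIII]{Brown}, the range of $d_1$ is the span of the vectors $\tau(\gamma)x-x$. If $B$ is supported at $b_1$, then
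\begin{equation}\label{fox}
d_1B=\big(\tau(a_1)-\tau(a_1b_1a_1^{-1}b_1^{-1})\big)B(b_1).
\end{equation}

Suppose that $\tau$ preserves a hermitian form $[\cdot,\cdot]$, possibly indefinite or degenerate. Define a hermitian form on $U^S$ by
\begin{equation*}
q(B,B')=\frac1{2i}\sum_{k=1}^{4g}\Big([B(w_{k-1}),B'(w_k)]-[B(w_k),B'(w_{k-1})]\Big).
\end{equation*}
Thus $q(B,B)=\sum_k\im[B(w_{k-1}),B(w_k)]$. For a cocycle this is twice the symplectic area of a closed polygon, a version of the cup product used in \cite{Gold}. If $\tau$ is trivial, then
\begin{equation}\label{trivial}
q(B,B)=2\sum_{j=1}^g\im[B(a_j),B(b_j)].
\end{equation}

\begin{lemma}\label{stokes}
For $x\in U$ and $B\in U^S$, we have $q(d_0x,B)=i[x,d_1B]$.
\end{lemma}

\begin{proof}
Let $x_k=\tau(w_k)x-x$, so that $x_0=x_{4g}=0$. By summation by parts and invariance,
\begin{align*}
2i\,q(d_0x,B)&=\sum_k[x_{k-1}+x_k,\tau(w_{k-1})B(s_k)]\\
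&=\sum_k[(I+\tau(s_k))x,B(s_k)]-2[x,d_1B].
\end{align*}
Since $B(s^{-1})=-\tau(s)^{-1}B(s)$, the terms belonging to $s$ and $s^{-1}$ in the last sum cancel.
\end{proof}

\subsection{Fuchsian Representations}

Fix a discrete faithful representation $\sigma:G\to SL_2(\R)$, through which $G$ acts cocompactly on the upper half-plane. The group $SL_2(\R)$ preserves the form $\langle x,Jy\rangle$, where $J=\pm\left[\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right]$; the sign is chosen in the proof below. For a unitary representation $\pi$ on $H$, we give $\C^2\otimes H$ the form $[x,y]=\langle x,(J\otimes I)y\rangle$.

We use two published results. First, the unitary representations of $G$ with finite image separate the points of the full group $C^*$-algebra $C^*(G)$ \cite{LS}. Second, by the Eichler--Shimura theorem \cite[Theorem 8.4]{Shi}, if $\pi$ has finite image, then every cocycle for $\sigma\otimes\pi$ differs by a coboundary from a cocycle $\gamma\mapsto\int_{z_0}^{\gamma z_0}\omega$. Here $z_0$ is a fixed base point and
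\begin{equation*}
\omega=\begin{bmatrix}z\\1\end{bmatrix}\otimes\phi_1(z)\,dz+\begin{bmatrix}\bar z\\1\end{bmatrix}\otimes\phi_2(z)\,d\bar z
\end{equation*}
is an equivariant form with $\phi_1$ holomorphic and $\phi_2$ antiholomorphic.

\begin{lemma}\label{fuchs}
There are a neighborhood $\ms{U}$ of $\sigma$ in $\operatorname{Hom}(G,SL_2(\R))$ and constants $c,C>0$ with the following property. If $\sigma'\in\ms{U}$, then $\sigma'(a_1)$ is hyperbolic, and for $\tau=\sigma'\otimes\pi$ with $\pi$ unitary,
\begin{equation}\label{mw}
q(B,B)+C\|d_1B\|^2\geq c\|B\|^2\quad\text{whenever } B(a_1)=0.
\end{equation}
\end{lemma}

\begin{proof}
First let $\sigma'=\sigma$, and let $\pi$ have finite image. All constants will be independent of $\pi$. For fixed $\gamma\neq1$ the matrix $\sigma(\gamma)$ is hyperbolic, so $\tau(\gamma)-I$ has an inverse that is bounded independently of $\pi$.

Let $Z$ be a cocycle with $Z(a_1)=0$. Write $Z=Z'+d_0x$, where $Z'$ comes from a form $\omega$ as above. The primitive $u(z)=\int_{z_0}^z\omega$ satisfies $u(\gamma z)=\tau(\gamma)u(z)+Z'(\gamma)$. The vectors $(z,1)^T$ and $(\bar z,1)^T$ are $J$-orthogonal, with squares $\pm2\im z$ and $\mp2\im z$. Hence $u$ pulls the two-form $\im[\cdot,\cdot]$ back to the invariant form
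\begin{equation}\label{pull}
\pm2(\im z)\big(\|\phi_1\|^2+\|\phi_2\|^2\big)\,dA,
\end{equation}
where $dA$ is Euclidean area. Integrate over the two-cell of the surface, lifted to a $4g$-gon with vertices $w_kz_0$. By Stokes' theorem the result is $\frac12q(Z',Z')$ plus the areas between the images of the sides and their chords. These areas cancel, because paired sides are related by affine symplectic maps and are traversed in opposite directions.

Choose the sign of $J$ so that the integral is nonnegative. Then \eqref{pull} and the mean value inequality give $\|Z'\|^2\leq Cq(Z',Z')$. Moreover, $x=-(\tau(a_1)-I)^{-1}Z'(a_1)$, and $q(Z,Z)=q(Z',Z')$ by Lemma \ref{stokes}. Therefore $q(Z,Z)\geq c\|Z\|^2$.

By \eqref{fox}, any $B$ with $B(a_1)=0$ is the sum of such a cocycle and a cochain supported at $b_1$ of norm at most $C\|d_1B\|$. This gives \eqref{mw}. That inequality asserts the positivity of a matrix over $\C[G]$, so it passes from representations with finite image to all $\pi$. The coefficients of the matrix depend continuously on $\sigma$, so the inequality persists near $\sigma$ with a smaller $c$.
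\end{proof}

\section{A Rational Family of Representations}\label{family}

Let $E_3,E_4,E_5,E_6$ be the $2\times2$ matrix units $E_{11},E_{12},E_{21},E_{22}$, with signs $\varepsilon_3=\varepsilon_4=1$ and $\varepsilon_5=\varepsilon_6=-1$. These are our weights. They satisfy
\begin{equation}\label{weights}
\sum_{j=3}^6\varepsilon_jE_j^*TE_j=(T_{11}-T_{22})I,\qquad T\in M_2(\C).
\end{equation}
The case $T=E_{11}$ will lead to positivity, and the case $T=I$ will obstruct factorization. Put $A(a_j)=E_j$ and $A(b_j)=i\varepsilon_jE_j$ for $3\leq j\leq6$, and put $A(s)=0$ for the other generators.

\begin{theorem}\label{rho}
There is a homomorphism $\rho:G\to GL_2(\C(\zeta))$ such that
\begin{enumerate}
\item no $\rho(\gamma)$ has a pole on $\T$, and for $\zeta\in\T$ the representation $\rho_\zeta$ is the product of a unitary character and a member of $\ms{U}$;
\item $\rho(s)=I+\zeta A(s)+O(\zeta^2)$ at $0$ for every $s\in S$;
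\item if $0<|\lambda|\leq1$, then for some $s\in S$ the matrix $\rho(s)$ is regular at $\lambda$ and $\rho_\lambda(s)$ has no eigenvalue of modulus one; and
\item $\det\rho(a_1)$ is not constant.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with a rational map $\Theta$, with real coefficients, that turns a tuple $(x_1,y_1,\ldots,x_g,y_g)$ of $2\times2$ matrices into a representation. Let $v$ be the inverse of $\prod_{j\geq2}x_jy_jx_j^{-1}y_j^{-1}$, and put
\begin{equation*}
r=x_1^{-1}-\frac{\tr\big(x_1^{-1}(v-I)\big)}{\tr(v-I)}\,I.
\end{equation*}
Then $r$ and $rv$ have the same trace and determinant, so their traceless parts $r_0$ and $r_1$ have the same scalar square. Consequently $y=\frac12(y_1+r_1y_1r_0^{-1})$ satisfies $yr=rvy$. Let $\Theta$ replace $(x_1,y_1)$ by $(r^{-1},y)$, a pair whose commutator is $v$. If the tuple is already a representation, $x_1$ has distinct eigenvalues, and $x_1,y_1$ have no common eigenvector, then $\tr v\neq2$, and $\Theta$ is regular at the tuple and fixes it.

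This applies to $\sigma$. It also applies to the representation $\alpha$ over $\C(\zeta)$ given by
\begin{equation*}
\alpha(a_1)=\alpha(b_2)=I+\zeta^2E_{11},\qquad\alpha(b_1)=\alpha(a_2)=I+\zeta^2(E_{12}+E_{21}),
\end{equation*}
and $\alpha(s)=I+\zeta A(s)$ for the other generators. (The first two commutators cancel, and the rest are trivial.) Working entry by entry on the generators, put
\begin{equation*}
p=\frac{\alpha-\sigma}{1+R\zeta^{K+2}}\quad\text{and}\quad\widetilde\alpha=\sigma+p+p^*.
\end{equation*}
Then $\widetilde\alpha=\alpha+O(\zeta^K)$ at $0$. Since $\Theta$ is $\zeta$-adically continuous at $\alpha$, we may fix $K$, independently of $R$, so that $\widetilde\rho=\Theta(\widetilde\alpha)$ equals $\alpha+O(\zeta^2)$. On $\T$ the tuple $\widetilde\alpha$ is real and tends uniformly to $\sigma$ as $R\to\infty$. The same is then true of $\widetilde\rho$, and we fix a large $R$.

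Multiplying the generators by scalars preserves the relation. By the Fej\'er--Riesz theorem there are rational functions $\chi_s$ with $|\chi_s|^2\det\widetilde\rho(s)=1$ on $\T$. After multiplication by unimodular rational functions we may assume that $\chi_s=1+O(\zeta^2)$. Then $\rho(s)=\chi_s\widetilde\rho(s)$ satisfies (1) and (2).

These two properties survive if we multiply $\rho(s)$ by a unimodular rational function of the form $1+O(\zeta^2)$. In this way we can make $\rho(s)$ regular and zero at any finitely many points of $\D\setminus\{0\}$. Given a set $Y\subseteq\D\setminus\{0\}$, do so at one point of $Y$ in each irreducible component of the Zariski closure of $Y$ in $\R^2$. Let $Y'$ consist of the points of $Y$ where the new $\rho(s)$ has a pole or a unimodular eigenvalue. Write $\rho(s)=N/e$, where $e$ is the least common denominator. The function
\begin{equation*}
|e|^2\det\big(|e|^2I-N\otimes\overline N\big)
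\end{equation*}
is a polynomial in $\re\zeta$ and $\im\zeta$ that vanishes on $Y'$ but not at the chosen points. Hence the closure of $Y'$ has smaller dimension than that of $Y$. Starting with $Y=\D\setminus\{0\}$ and using $a_1$, $b_1$, and $a_2$ in turn, we reach the empty set. This proves (3) inside the disc, and on $\T$ it follows from (1). Finally, $\det\rho(a_1)$ now takes both of the values $0$ and $1$.
\end{proof}

Property (1) and analytic continuation give
\begin{equation}\label{reflect}
\rho_\lambda(\gamma)^*J\rho_\mu(\gamma)=J,\qquad\mu=1/\bar\lambda.
\end{equation}
In particular $\rho$ is regular and trivial at $\infty$. From now on, unless another representation is specified, $d_0(\zeta)$, $d_1(\zeta)$, and $q$ refer to $\rho_\zeta\otimes\pi$. We regard $d_0$ and $d_1$ as matrices over $\C[G]$ whose coefficients are rational functions of $\zeta$.

\begin{lemma}\label{leftinverse}
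For every unitary representation $\pi$ there is an operator-valued function $L$ such that $Ld_0=I$ on $\T$, and $\zeta L$ is holomorphic on $\D$ and continuous on $\overline{\D}$.
\end{lemma}

\begin{proof}
We first work at $0$. Write $d_0(\zeta)=D+\zeta D'+O(\zeta^2)$, so that $D'x=((A(s)\otimes\pi(s))x)_s$. Let $q_0$ be the area form for the representation $I\otimes\pi$ and the invariant form $\langle x,(E_{11}\otimes I)y\rangle$. For fixed $\gamma$ we have $\|(I\otimes\pi(\gamma))x-x\|\leq C\|Dx\|$. Thus \eqref{trivial} and \eqref{weights} give
\begin{equation*}
q_0(D'x,D'x)\geq2\|x\|^2-C\|x\|\|Dx\|.
\end{equation*}
Let $B=D'x+Dy$, with $x$ and $y$ arbitrary. By Lemma \ref{stokes},
\begin{align*}
0&=q_0(B-D'x,B-D'x)\\
&\geq2\|x\|^2-C\|x\|\big(\|Dx\|+\|B\|\big)-C\|B\|^2,
\end{align*}
so $\|x\|\leq C(\|B\|+\|Dx\|)$. The map $(D'x+Dy,Dx)\mapsto x$ is therefore well defined and extends to a bounded row operator $[L_0\ L_1]$. We have $L_0D=0$ and $L_0D'+L_1D=I$, whence
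\begin{equation}\label{local}
(L_1+\zeta^{-1}L_0)\,d_0(\zeta)=I+O(\zeta).
\end{equation}

We pass to the whole disc by an argument of Allan \cite{Allan}. Let $\ms{A}$ be the disc algebra with values in $\ms{B}(\C^2\otimes H)$. Let $\ms{I}$ be the left ideal of those elements of $\ms{A}$ that have the form $Rd_0$, with $\zeta R$ holomorphic on $\D$ and continuous on $\overline{\D}$. For each $\lambda\in\overline{\D}$, some element of $\ms{I}$ is invertible at $\lambda$. For $\lambda=0$, clear the denominators in \eqref{local}. For $\lambda\neq0$, clear the denominators in $\rho(s)\otimes\pi(s)-I$, with $s$ as in Theorem \ref{rho}(3).

Suppose that $\ms{I}$ lies in a maximal left ideal $\ms{I}'$. By Schur's lemma the central element $\zeta$ acts on $\ms{A}/\ms{I}'$ as a scalar $\lambda\in\overline{\D}$. Since $\ms{I}'$ is closed, it contains every function vanishing at $\lambda$. It then contains an invertible constant, which is impossible. Hence $I\in\ms{I}$.
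\end{proof}

Let $G$ act on rational row vectors by
\begin{equation}\label{action}
\gamma\cdot y=y\rho(\gamma)^{-1},\qquad y\in\C(\zeta)^{1\times2},
\end{equation}
and let $\eta=(1,0)$. The next lemma will let us pass from matrices over $\C[G]$ to single elements.

\begin{lemma}\label{cyclic}
Given $y_1,\ldots,y_m\in\C(\zeta)^{1\times2}$, there are $u_1,\ldots,u_m\in\C[G]$ and a nonzero rational function $z$, regular at $\infty$, such that $u_i\cdot\eta=zy_i$ for every $i$.
\end{lemma}

\begin{proof}
We claim that the functions $\tr\rho(\gamma)$ generate the field $\C(\zeta)$. By L\"uroth's theorem they generate a field $\C(r)$, and we may assume that $r(0)=0$. This zero is simple, because $\tr\rho(a_3)=2+\zeta+O(\zeta^2)$. If $r$ had another zero $\lambda$, every function in $\C(r)$ would take the same value at $\lambda$ as at $0$. In particular, all traces would equal $2$ at $\lambda$. Theorem \ref{rho}(3) and \eqref{reflect} leave only $\lambda=\infty$. But $(\tr\rho(b_3)-2)/(\tr\rho(a_3)-2)$ equals $i$ at $0$ and, by \eqref{reflect}, $-i$ at $\infty$. Thus $r$ has degree one, proving the claim.

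Let $\ms{R}$ be the complex span of $\rho(G)$. By Theorem \ref{rho}(2) it spans $M_2(\C(\zeta))$ over $\C(\zeta)$, so it is a prime ring with a polynomial identity and with scalar center. Posner's theorem \cite[Theorem 1.7.9]{Row} says that inverting the nonzero central elements of such a ring produces a finite-dimensional central simple algebra. Its center contains the reduced traces, so it is $\C(\zeta)$, and the algebra is $M_2(\C(\zeta))$. Choose matrices $m_i$ with $\eta m_i=y_i$, and let $z$ be a nonzero central element of $\ms{R}$ with $zm_i\in\ms{R}$ for all $i$. The conclusion follows.
\end{proof}

\section{Lifting One Degree at a Time}\label{lifting}

Put $t=1/\zeta$. Formula \eqref{action} makes the rows of formal power series in $t$ into a $G$-module $\ms{M}$. We give $\ms{M}_j=\ms{M}/t^j\ms{M}$ the $\ell^2$ norm of the coefficients. By \eqref{reflect}, the unitary change of coordinates $y\mapsto(yJ)^T$ turns the action into multiplication of columns by $\kappa(\gamma)=\overline{\rho_{\bar t}(\gamma)}$, and
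\begin{equation}\label{kappa}
\kappa(s)=I+t\,\overline{A(s)}+O(t^2),\qquad s\in S.
\end{equation}
Let $\kappa_j$ be the resulting representation on $\ms{M}_j$. With respect to $\ms{M}_{j+1}=\C^2\oplus\ms{M}_j$, where the first summand is the part of degree $j$,
\begin{equation*}
\kappa_{j+1}(\gamma)=\begin{bmatrix}I&\beta(\gamma)\\0&\kappa_j(\gamma)\end{bmatrix}.
\end{equation*}
We join this representation to its dual along their common block $I$. This determines everything except one corner.

\begin{theorem}[Corner Completion]\label{corner}
For every $j\geq0$ there is a function $X:G\to\ms{B}(\ms{M}_j)$ such that
\begin{equation*}
\widetilde\kappa(\gamma)=\begin{bmatrix}\kappa_j(\gamma^{-1})^*&\beta(\gamma^{-1})^*&X(\gamma)\\0&I&\beta(\gamma)\\0&0&\kappa_j(\gamma)\end{bmatrix}
\end{equation*}
is a representation of $G$ on $\ms{M}_j\oplus\C^2\oplus\ms{M}_j$.
\end{theorem}

\begin{proof}
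We may assume that $j\geq1$. Taking $X(s)=0$ for $s\in S$ defines a representation $\widetilde\kappa$ of the free group. Its two overlapping $2\times2$ blocks are representations of $G$, so $\widetilde\kappa(w)$ differs from the identity only by a corner $W$.

Now multiply each $\widetilde\kappa(s)$ on the left by the identity plus a corner $B(s)$. This changes $W$ to $W+d_1B$, where $d_1$ refers to the action $T\mapsto\kappa_j(\gamma^{-1})^*T\kappa_j(\gamma^{-1})$. So we must show that $W$ is in the range of $d_1$. By the description of that range in Section \ref{prelim}, it suffices to prove that $\tr(YW)=0$ whenever
\begin{equation}\label{invariant}
\kappa_j(\gamma)Y\kappa_j(\gamma)^*=Y,\qquad\gamma\in G.
\end{equation}

Write a nonzero solution as $Y=[Y_{kl}]_{k,l=0}^{j-1}$ according to degree. Let $d$ be the least value of $k+l$ with $Y_{kl}\neq0$. For $0\leq k,l<j$ with $k+l=d+1$, equations \eqref{kappa} and \eqref{invariant} give
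\begin{equation*}
\overline{A(s)}\,Y_{k-1,l}+Y_{k,l-1}\overline{A(s)}^{\,*}=0,
\end{equation*}
where blocks with a negative index are zero. Taking $s=a_n$ and $s=b_n$, we obtain $E_nY_{k-1,l}\pm Y_{k,l-1}E_n^*=0$ with both signs, for $3\leq n\leq 6$. Since the $E_n$ span $M_2(\C)$, both blocks vanish. It follows that a nonzero block of total degree $d$ has both indices equal to $j-1$. Thus $Y$ is supported on the part $K$ of degree $j-1$, and it remains to show that the compression of $W$ to $K$ is zero.

The space $K$ is invariant for $\kappa_j$. Restricting the last summand to $K$ and dividing the first by $K^\perp$, we obtain a subquotient of $\widetilde\kappa$ in which a generator $s$ acts by
\begin{equation*}
\begin{bmatrix}I&-\overline{A(s)}^{\,*}&0\\0&I&\overline{A(s)}\\0&0&I\end{bmatrix}.
\end{equation*}
The compression of $W$ is the corner of the product of the commutators of these matrices, namely
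\begin{equation*}
\sum_{n=1}^g\Big(\overline{A(b_n)}^{\,*}\,\overline{A(a_n)}-\overline{A(a_n)}^{\,*}\,\overline{A(b_n)}\Big)=2i\sum_{n=3}^6\varepsilon_nE_n^*E_n.
\end{equation*}
This is zero by \eqref{weights}.
\end{proof}

Let $N_j$ be the left ideal $\{h\in\C[G]\mid h\cdot\eta\in t^j\ms{M}\}$, and let $N_j^*N_j$ be the span of the products $h^*h'$ with $h,h'\in N_j$.

\begin{corollary}\label{squares}
If $\sum_{i=1}^nh_i^*h_i$ belongs to $N_j^*N_j$ for every $j$, then $h_i\cdot\eta=0$ for every $i$.
\end{corollary}

\begin{proof}
Each $h_i$ belongs to $N_0$. Suppose that each belongs to $N_j$. For $h\in N_j$, let $\widehat h\in\C^2$ be the part of degree $j$ of $h\cdot\eta$. Write the image of $\eta$ in $\ms{M}_{j+1}=\C^2\oplus\ms{M}_j$ as $(\eta',\eta'')$, and use Theorem \ref{corner} to define a linear functional on $\C[G]$,
\begin{equation*}
\Lambda(h)=\big\langle(\eta'',\eta',0),\ \widetilde\kappa(h)(0,\eta',\eta'')\big\rangle.
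\end{equation*}
For $h\in N_j$ we have
\begin{equation*}
\widetilde\kappa(h)(0,\eta',\eta'')=(\ast,\widehat h,0)\quad\text{and}\quad\widetilde\kappa(h^*)^*(\eta'',\eta',0)=(0,\widehat h,\ast).
\end{equation*}
Therefore $\Lambda(h^*h')=\langle\widehat h,\widehat{h'}\rangle$ for $h,h'\in N_j$. In particular $\Lambda$ vanishes on $N_{j+1}^*N_{j+1}$, so $\sum_i\|\widehat{h_i}\|^2=0$ and each $h_i$ belongs to $N_{j+1}$. The result follows by induction.
\end{proof}

\section{A Positive Matrix}\label{positive}

As in Sarason's approach to interpolation \cite{Sar}, we obtain a finite matrix by compressing to a model space. The function $\varphi=(3+\zeta+\zeta^{-1})^{-1}$ is strictly positive on $\T$ and vanishes at $0$ and $\infty$. Choose a nonconstant finite Blaschke product $\theta$ with $\theta(0)\neq0$ such that $\theta r$ and $\theta r^*$ have no poles in $\overline{\D}$ whenever $r$ is $\varphi$ or a coefficient of $d_0$, $d_1$, or $\varphi d_1$. This is possible because these functions are regular at $0$, at $\infty$, and on $\T$. Let $P_0$ be the projection onto $H^2\ominus\theta^2H^2$.

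For $X\in L^2(\T;\C^2\otimes H)$ put $B=Pd_0X$. Given $M>0$, the formula
\begin{equation}\label{defF}
\langle X,FX\rangle=\int_\T\varphi\,q(B,B)+M\big(\|d_1B\|^2+\|P_0B\|^2\big)
\end{equation}
defines a self-adjoint element $F$ of $\ms{B}(L^2\otimes\C^2)\otimes\C[G]$, independent of $\pi$. Since $d_1B=-d_1(I-P)d_0X$, the choice of $\theta$ gives
\begin{equation}\label{perp}
d_1B\perp\theta H^2\quad\text{and}\quad\varphi\,d_1B\perp\theta H^2.
\end{equation}
Define $V=\bar\theta^3(H^2\ominus\theta^6H^2)\otimes\C^2$. This is a finite-dimensional space of rational functions, and its orthogonal complement is $\theta^3H^2\oplus\bar\theta^3H^2_-$.

\begin{lemma}\label{finite}
The coefficients of $F$ vanish on $V^\perp$. Thus $F$ belongs to $\ms{B}(V)\otimes\C[G]$.
\end{lemma}

\begin{proof}
If $X\in\bar\theta^3H^2_-$, then $B=0$. If $X\in\theta^3H^2$, then $B=d_0X\in\theta^2H^2$, so $d_1B=0$ and $P_0B=0$. Moreover, for any $B'=Pd_0X'$, Lemma \ref{stokes} and \eqref{perp} give $\int_\T\varphi\,q(B,B')=i\langle X,J\varphi\,d_1B'\rangle=0$.
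\end{proof}

\begin{theorem}\label{Fpositive}
If $M$ is sufficiently large, then $F$ is positive in every unitary representation of $G$.
\end{theorem}

\begin{proof}
It suffices to treat one representation $\pi$ that is faithful on $C^*(G)$. Let $L$ be given by Lemma \ref{leftinverse}. We first work at a point of $\T$; all constants are uniform by compactness.

The operator $\rho_\zeta(a_1)\otimes\pi(a_1)-I$ is invertible, so we may write $B=d_0x+B'$ with $B'(a_1)=0$. Then $x=LB-LB'$ and $d_1B'=d_1B$. Lemma \ref{fuchs} applies, since the character in Theorem \ref{rho}(1) can be absorbed into $\pi$. Together with Lemma \ref{stokes}, it yields
\begin{align*}
q(B,B)&=q(B',B')-2\im[x,d_1B]\\
&\geq c\|B'\|^2-C\|d_1B\|^2-C\|B'\|\|d_1B\|-2\im[LB,d_1B]\\
&\geq-C\|d_1B\|^2-2\im[LB,d_1B].
\end{align*}

Now multiply by $\varphi$ and integrate. We have $B-P_0B\in\theta^2H^2$, and both $\theta\varphi/\zeta$ and $\zeta L$ are bounded and holomorphic on $\D$. Hence $\varphi L(B-P_0B)\in\theta H^2$, and by \eqref{perp},
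\begin{equation*}
\Big|\int_\T\varphi\,[LB,d_1B]\Big|=\Big|\int_\T\varphi\,[LP_0B,d_1B]\Big|\leq C\|P_0B\|\|d_1B\|.
\end{equation*}
Therefore $\int_\T\varphi\,q(B,B)\geq-C(\|d_1B\|^2+\|P_0B\|^2)$, and any $M\geq C$ will do.
\end{proof}

\section{Sums of Squares on Surface Groups}\label{sos}

Fix $M$ as in Theorem \ref{Fpositive}. Choose an orthonormal basis $v_1,\ldots,v_m$ of $V$, and identify $F$ with its matrix $[F_{il}]\in M_m(\C[G])$. The rows $\xi_i=v_i^*$ are rational and regular at $\infty$. We regard $\xi=(\xi_i)_{i=1}^m$ as a column of elements of the module \eqref{action}. Two lemmas describe how $F$ vanishes at $\xi$.

\begin{lemma}\label{jets}
For every $j$, the matrix $F$ is a finite sum of products $r^*r'$, where $r,r'\in\C[G]^{1\times m}$ and $r\cdot\xi,\ r'\cdot\xi\in t^j\ms{M}$. In particular, $F\cdot\xi=0$.
\end{lemma}

\begin{proof}
The space $H^2\ominus\theta^6H^2$ contains a function that does not vanish at $0$, so the rows $\xi_i(\infty)$ span $\C^{1\times2}$. By \eqref{kappa}, the elements $a_n-1$ with $3\leq n\leq6$ act as $tE_n+O(t^2)$. It follows that the $\xi_i$ generate the module $\ms{M}_j$.

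For $\mu=1/t$ near $\infty$, consider
\begin{equation*}
X=\theta(\mu)^3\,\bar\theta^3k_\mu\otimes I\in L^2\otimes\C^2\otimes\C^{1\times2},
\end{equation*}
where $I$ is the identity matrix and $G$ acts on the last factor by \eqref{action} at $\mu$. Then $d_0(\mu)I=0$. By \eqref{kernel},
\begin{equation*}
\langle v_i,X\rangle=\xi_i(\mu)\quad\text{and}\quad Pd_0X=k_\mu\,d_0(\mu)I=0.
\end{equation*}
Expand in powers of $t$ and reduce modulo $t^j$. Since the $\xi_i$ generate $\ms{M}_j$, the component of $X$ in $V^\perp\otimes\ms{M}_j$ equals $\Sigma\cdot\xi$ for some $\Sigma\in\ms{B}(V,V^\perp)\otimes\C[G]$. Thus $R=Pd_0(I_V+\Sigma)$ annihilates $\xi$ modulo $t^j$.

By Lemma \ref{finite}, $F=(I_V+\Sigma)^*F(I_V+\Sigma)$, which by \eqref{defF} has the form $R^*TR$. The coefficients of $R$ take values in a finite-dimensional space, so $R$ and $T$ may be taken to be finite matrices over $\C[G]$. The rows of $R$ and of $TR$ give the required sum.
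\end{proof}

Let $n(\gamma)$ be the exponent sum of $b_1$ in $\gamma$. The formula $\delta(\gamma)=n(\gamma)\gamma$ defines a derivation of $\C[G]$. Let $\lambda\in\D$ and $\mu=1/\bar\lambda$ avoid the poles of $\rho$. For rational rows that are regular at these points, put
\begin{equation*}
(y,y')_\lambda=y'(\mu)Jy(\lambda)^*.
\end{equation*}
By \eqref{reflect}, $(h\cdot y,y')_\lambda=(y,h^*\cdot y')_\lambda$ for $h\in\C[G]$. We extend this pairing to columns by summation.

\begin{lemma}\label{residue}
For all but finitely many $\lambda\in\D$, we have $(\xi,\delta(F)\cdot\xi)_\lambda\neq0$.
\end{lemma}

\begin{proof}
The constants $c_1$ and $c_2$ below are finite and nonzero for all but finitely many $\lambda$. Let $e=(\zeta-\lambda)^{-1}$, and define
\begin{equation*}
Q=\langle\theta^3e,F\,\bar\theta^3k_\mu\rangle\in M_2(\C[G]),
\end{equation*}
the inner product being taken in the factor $L^2$ only. We compute $Q$ in two ways.

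Since $\theta^3\xi_i\in\zeta H^2$, Cauchy's formula gives $\int_\T\xi_i\theta^3e=\lambda^{-1}\theta(\lambda)^3\xi_i(\lambda)$. With \eqref{kernel}, this shows that
\begin{equation}\label{Q1}
Q=c_1\sum_{i,l}\xi_i(\lambda)^*\xi_l(\mu)\otimes F_{il}.
\end{equation}

Next we use \eqref{defF}. We have $Pd_0\bar\theta^3k_\mu=\theta(\mu)^{-3}k_\mu d_0(\mu)$. Modulo terms with the right factor $d_0(\lambda)$, the function $B=Pd_0\theta^3e$ equals both $d_0\theta^3e$ and
\begin{equation*}
\theta^2\,\frac{\theta d_0-\theta(\lambda)d_0(\lambda)}{\zeta-\lambda}\in\theta^2H^2.
\end{equation*}
So $d_1B$ and $P_0B$ vanish modulo such terms. By Lemma \ref{stokes}, there is a matrix $T$ over $\C[G]$ for which
\begin{equation*}
Q=i\,\theta(\mu)^{-3}\int_\T\bar\theta^3\,\bar e\,k_\mu\,\varphi\,Jd_1(\zeta)d_0(\mu)+d_0(\lambda)^*Td_0(\mu).
\end{equation*}
On $\T$ we have $\bar ek_\mu=\zeta k_\mu^2$, and $\theta^{-3}\varphi d_1$ is holomorphic outside the disc, including at $\infty$. Taking the residue at the double pole $\mu$ and using $d_1(\mu)d_0(\mu)=0$, we obtain
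\begin{equation}\label{Q2}
Q=c_2\,Jd_1'(\mu)d_0(\mu)+d_0(\lambda)^*Td_0(\mu).
\end{equation}

Let $M_2(\C[G])$ act on $M_2(\C)$ by $(x\otimes\gamma)\cdot y=xy\rho_\mu(\gamma)^{-1}$, and define $\ell(Q)=\tr\big(J(\delta(Q)\cdot I)\big)$. By \eqref{Q1},
\begin{equation*}
\ell(Q)=c_1(\xi,\delta(F)\cdot\xi)_\lambda.
\end{equation*}
Now apply $\ell$ to \eqref{Q2}. We have $d_0(\mu)\cdot I=0$, and $Z=\delta(d_0(\mu))\cdot I$ is the cochain that equals $I$ at $b_1$ and zero elsewhere. By \eqref{reflect}, the functional $y\mapsto\tr(Jy)$ vanishes on the range of $d_0(\lambda)^*$. Thus the second term of \eqref{Q2} contributes nothing. By \eqref{fox}, and because commutators have determinant one,
\begin{equation*}
\ell(Q)=c_2\tr\big(d_1'(\mu)\cdot Z\big)=c_2\,\frac{(\det\rho(a_1))'(\mu)}{\det\rho_\mu(a_1)}.
\end{equation*}
By Theorem \ref{rho}(4), this is nonzero with finitely many exceptions.
\end{proof}

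We can now prove the main result.

\begin{theorem}\label{main}
Let $\Gamma$ be a discrete group that contains the fundamental group of a closed orientable surface of genus at least two. Then there exists $f\in\C[\Gamma]$ such that
\begin{enumerate}
\item $\pi(f)\geq0$ for every unitary representation $\pi$ of $\Gamma$, and
\item $f$ is not a sum of squares in $\C[\Gamma]$.
\end{enumerate}
\end{theorem}

\begin{proof}
A five-fold cover of the surface has genus at least six, so we may assume that $G\subseteq\Gamma$. A positive element of $\C[G]$ is positive in $\C[\Gamma]$, by restriction of representations. If it is a sum of squares in $\C[\Gamma]$, split each factor along the left cosets of $G$ and keep the part of the sum that is supported on $G$. This exhibits it as a sum of squares in $\C[G]$. It therefore suffices to treat $\Gamma=G$.

By Lemma \ref{cyclic}, there are a column $u\in\C[G]^m$ and a nonzero rational function $z$, regular at $\infty$, with $u\cdot\eta=z\xi$. Define
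\begin{equation*}
f=u^*Fu\in\C[G].
\end{equation*}
Property (1) follows from Theorem \ref{Fpositive}.

Suppose that $f=\sum_ih_i^*h_i$. If a row $r$ satisfies $r\cdot\xi\in t^j\ms{M}$, then $ru\in N_j$. By Lemma \ref{jets}, it follows that $f\in N_j^*N_j$ for every $j$. Corollary \ref{squares} shows that each $h_i\cdot\eta$ has zero Taylor series at $\infty$. Being rational, it vanishes identically. Hence, for all but finitely many $\lambda\in\D$,
\begin{equation*}
(\eta,\delta(f)\cdot\eta)_\lambda=\sum_i\Big((\eta,\delta(h_i^*)h_i\cdot\eta)_\lambda+(h_i\cdot\eta,\delta(h_i)\cdot\eta)_\lambda\Big)=0.
\end{equation*}
On the other hand, $F$ is self-adjoint and $Fu\cdot\eta=0$, so the Leibniz rule gives
\begin{equation*}
(\eta,\delta(f)\cdot\eta)_\lambda=\overline{z(\lambda)}\,z(\mu)\,(\xi,\delta(F)\cdot\xi)_\lambda.
\end{equation*}
By Lemma \ref{residue}, this is nonzero for all but finitely many $\lambda$. The contradiction proves property (2).
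\end{proof}

\begin{remark}
Together with Scheiderer's theorem \cite{Sch06}, Theorem \ref{main} shows that the cone of sums of squares in $\C[\Gamma_g]$ is closed if and only if $g\leq1$. The theorem also applies to closed nonorientable surfaces of negative Euler characteristic and, by \cite{KM}, to the fundamental group of every closed hyperbolic three-manifold. The sums of squares whose factors are supported in a fixed finite set form a closed cone, because the coefficient at the identity is the trace of a Gram matrix. Consequently, although $f+\epsilon$ is a sum of squares for each $\epsilon>0$, the word length required of the factors tends to infinity as $\epsilon\to0$. Our argument gives no rate for this growth, and we have not tried to minimize the support of $f$.
\end{remark}

\end{document}
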